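\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1:} }{\hfill$\square$\par\medskip}

\newcommand{\diff}{\text{\sf Diff}}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\rp}{\mathbb R{\rm P}}
\newcommand{\B}{\mathcal B}
\newcommand{\Sq}{{\rm Sq}^1}
\newcommand{\Zh}{\Z[\tfrac12]}

\begin{document}

\title{The integral cohomology of the mapping class group of the punctured projective plane,\\ and mod-2 collapse for all closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integral cohomology groups of the mapping class group $\Gamma^k(\rp^2)$ and of the braid group $B_k(\rp^2)$, for every $k\geq2$ and in every degree. The mod-2 groups were known from a theorem of Maldonado and Xicot\'encatl on the collapse of a Serre spectral sequence. We also find the exact range of that theorem. For a closed surface $M$ with $k\geq 1$ marked points, the corresponding spectral sequence collapses if and only if $\chi(M)$ is odd, or $k$ is even and $M$ is the sphere or the Klein bottle.
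\end{abstract}

\section{Introduction}

Let $M$ be a closed connected surface, either orientable ($M=S_g$) or non-orientable ($M=N_g$). Write $\diff(M)$ for its group of diffeomorphisms, which are required to preserve the orientation in the first case, and $\diff(M;k)$ for the stabilizer of a set of $k$ points. The {\em mapping class groups} of $M$ are $\Gamma(M)=\pi_0\diff(M)$ and $\Gamma^k(M)=\pi_0\diff(M;k)$. Let $F_k(M)$ be the ordered configuration space and $C_k(M)=F_k(M)/\Sigma_k$ the unordered one, whose fundamental group is the braid group $B_k(M)$. Forgetting the marked points gives a fibration
\begin{equation}\label{E:fib}
C_k(M)\longrightarrow E\diff(M)\underset{\diff(M)}{\times}C_k(M)\longrightarrow B\diff(M).
\end{equation}
Its total space is a $K(\Gamma^k(M),1)$ when $k>\chi(M)$, and for $\chi(M)<0$ it realizes the Birman exact sequence; see \cite{EE}, \cite{Gr}, \cite{MX}.

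For the projective plane the base is $BSO(3)$. Maldonado and Xicot\'encatl \cite{MX} proved that in this case the mod-2 Serre spectral sequence of (\ref{E:fib}) collapses, so that for $k\geq 2$
$$H^*(\Gamma^k(\rp^2);\F_2)\cong\F_2[w_2,w_3]\otimes H^*(C_k(\rp^2);\F_2).$$
This theorem concerns one coefficient field and one surface. Our aim is to remove both restrictions.

First, we compute $H^n(\Gamma^k(\rp^2);\Z)$ for all $k\geq2$ and all $n$ (Theorem \ref{T:integral}). Put $\nu=2k(k-1)$, let $q_j$ be the largest power of $2$ dividing $4j$, and let $\bar q_j=\gcd(q_j,\nu)$. For $i\geq1$ set
\begin{equation}\label{E:A}
A^{4i}=\Z_\nu\oplus\bigoplus_{\substack{0<j<i\\4j\leq k}}\Z_{\bar q_j}\oplus
\begin{cases}\Z_{q_i}&\text{if }4i\leq k,\\0&\text{otherwise,}\end{cases}
\qquad
A^{4i-1}=\bigoplus_{\substack{0<j<i\\4j\leq k-2}}\Z_{\bar q_j},
\end{equation}
where $\Z_m=\Z/m\Z$, and set $A^n=0$ for $n\equiv1,2\pmod4$. For $n>0$, the group $H^n(\Gamma^k(\rp^2);\Z)$ is the direct sum of $A^n$ and an elementary abelian $2$-group, whose rank is given by an explicit generating function. Away from $2$ we obtain a ring isomorphism
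$$H^*(\Gamma^k(\rp^2);\Zh)\cong\Zh[p_1]\big/\big(k(k-1)\,p_1\big),$$
where $p_1$ is the Pontryagin class. The same proof gives the integral cohomology groups of $B_k(\rp^2)$.

Second, we decide the question of collapse for every closed surface and every $k\geq1$ (Theorem \ref{T:collapse}). The mod-2 spectral sequence of (\ref{E:fib}) collapses if and only if
\begin{center}
$\chi(M)$ is odd,\quad or\quad $k$ is even and $M$ is $S^2$ or the Klein bottle $\K$.
\end{center}
Thus the theorem of \cite{MX} holds for all non-orientable surfaces of odd genus. As applications we give all the mod-2 Betti numbers of $\Gamma^k(N_3)$ and $\Gamma^k(\K)$. Our results at the prime $2$ are additive: we do not compute the cup products.

\medskip

Several cases and ingredients were known. The group $\Gamma^2(\rp^2)$ is dihedral of order $8$ \cite{W}, so its cohomology is classical. Vassiliev \cite{Vas} computed the rational homology of $C_k(\rp^2)$, and Napolitano \cite{Na} studied the integral cohomology of configuration spaces of surfaces through cell decompositions. Recently Anderson \cite{An} proved that the mod-$p$ homology of $B_k(\rp^2)$ is eventually periodic in $k$.

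As for the spectral sequence, the case of the sphere is due to B\"odigheimer, Cohen and Peim \cite{BCP}. Hidber and Xicot\'encatl \cite{HX} gave a collapse theorem for the Klein bottle, and we claim no priority for even $k$ there; our result shows that this parity condition is necessary. In higher genus the closest result is that of Bianchi \cite{Bi}, who proved mod-2 collapse for orientable surfaces with one boundary component. Our main tool is the transfer product, which comes from the work of Strickland and Turner \cite{ST} and of Giusti, Salvatore and Sinha \cite{GSS} on symmetric groups.

\medskip

Section 2 introduces the transfer product and uses it to write a basis for the mod-2 cohomology of $C_k(M)$. Section 3 contains the collapse theorem. In section 4 we compute the integral cohomology of $\Gamma^k(\rp^2)$, using two results on $C_k(\rp^2)$ whose proofs occupy section 5. Section 6 gives a table and Poincar\'e series in genus at most three.

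\section{Configuration spaces and the transfer product}

Let $G$ be a topological group acting on $M$ by diffeomorphisms, and put
$$X_k=EG\times_GC_k(M),\qquad X_0=BG.$$
The space $EG\times_GF_{k+l}(M)/(\Sigma_k\times\Sigma_l)$ has projections ${\rm pr}_1,{\rm pr}_2$ to $X_k,X_l$, and it is a finite cover of $X_{k+l}$. For singular cochains $u$ on $X_k$ and $v$ on $X_l$ define
$$u\odot v={\rm tr}\,({\rm pr}_1^*u\cup{\rm pr}_2^*v),$$
where the transfer ${\rm tr}$ sums over the lifts of a simplex of $X_{k+l}$. We call $k$ the {\em weight} of $u$. The coefficients may be any local systems pulled back from $BG$.

This product is associative, satisfies the Leibniz rule, and commutes with restriction to subgroups of $G$, in particular to the fibers $C_k(M)$. In mod-2 cohomology it is commutative and $\Sq$ is a derivation for it. If $1_k$ is the unit cochain of $X_k$, then $1_k\odot1_l=\binom{k+l}{k}1_{k+l}$. Pullback, cup product and transfer all respect the Serre filtration. Hence $-\odot v$ induces a map of Serre spectral sequences for every cocycle $v$ on $X_l$.

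In the rest of this section and in the next one, coefficients are $\F_2$ unless indicated. We need the following facts about the classical braid groups $B_l$, whose classifying spaces are the $C_l(\R^2)$.
\begin{enumerate}
\item[(B1)] The map $H^*(\Sigma_l)\to H^*(B_l)$ is onto \cite{Fu}.
\item[(B2)] $H^{l-s}(B_l)$ has a basis indexed by the partitions of $l$ into $s$ powers of $2$. The class of a partition is dual to the locally finite cycle of configurations lying on $s$ vertical lines, where the numbers of points on the lines are the given parts in any order \cite{Fu}. Thus
$$b(x,t):=\sum_{l,n}\dim H^n(B_l)\,x^lt^n=\prod_{j\geq0}\frac1{1-x^{2^j}t^{2^j-1}}.$$
\item[(B3)] For $l\geq2$, the group $H^n(B_l;\Z)$ is $\Z$ if $n=0,1$, and is finite with no element of order $4$ if $n>1$ \cite{Ar}, \cite{Co}, \cite{Vai}.
\end{enumerate}
In the basis (B2), the operation $1_1\odot-$ adds a part equal to $1$, with coefficient the new number of such parts. So it is an isomorphism $H^*(B_{l-1})\to H^*(B_l)$ for $l$ odd. By (B1) we may therefore fix graded subspaces $\B_l\subset H^*(C_l(M))$, consisting of classes pulled back from $B\Sigma_l$, which restrict isomorphically to $H^*(B_l)$ and satisfy
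\begin{equation}\label{E:odd}
\B_l=1_1\odot\B_{l-1}\qquad\text{for $l$ odd.}
\end{equation}

Let $V=H^1(M)$, let $\omega$ be the generator of $H^2(M)$, and let $D^iV=(V^{\otimes i})^{\Sigma_i}$ be the $i$-th divided power. We recall Steenrod's external power \cite[Ch.~VII]{SE}. A $1$-cocycle $u$ on a space $Z$ with values in $V^*$ is a chain map from the singular complex of $Z$ to $V^*$, placed in degree one. Combine $u^{\otimes i}$ with the natural equivariant Eilenberg--Zilber map and the augmentation of the chains on $E\Sigma_i$. The result is an $i$-cocycle
$$P_i(u)\quad\text{on}\quad E\Sigma_i\times_{\Sigma_i}Z^i,\quad\text{with values in}\quad((V^*)^{\otimes i})_{\Sigma_i}=(D^iV)^*.$$
It is natural in $(Z,V,u)$, and its class depends only on the class of $u$.

Take $Z=M$, let $u$ represent the identity in $H^1(M;V^*)={\rm Hom}(V,V)$, and restrict to $E\Sigma_i\times_{\Sigma_i}F_i(M)\simeq C_i(M)$. We get a $\diff(M)$-equivariant homomorphism
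$$D^iV\longrightarrow H^i(C_i(M)),\qquad a^{\otimes i}\longmapsto a^{[i]}.$$
If $a_1,\dots,a_r$ is a basis of $V$, the orbit sum of $a_1^{\otimes i_1}\otimes\dots\otimes a_r^{\otimes i_r}$ is a transfer from $\Sigma_{i_1}\times\dots\times\Sigma_{i_r}$, so it maps to $a_1^{[i_1]}\odot\dots\odot a_r^{[i_r]}$. Also $a^{[i]}\odot a^{[j]}=\binom{i+j}ia^{[i+j]}$.

The external power of a Thom class is a Thom class. Consequently, if $a$ is dual to a simple closed curve $\gamma$, then $a^{[i]}$ is dual to $C_i(\gamma)$. If $a=w_1(L)$ for a line bundle $L$, then $a^{[i]}$ is the top Stiefel--Whitney class of the bundle with fiber $L_{x_1}\oplus\dots\oplus L_{x_i}$ over $\{x_1,\dots,x_i\}$.

The next statement is a form of the calculation of B\"odigheimer, Cohen and Taylor \cite{BCT}. The stratification in its proof is the one underlying \cite{Na} and \cite{Bi}. We write $\omega^0=1_0$ and $\omega^1=\omega$.

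\begin{theorem}\label{T:basis}
The transfer product gives an isomorphism of $\Gamma(M)$-modules
$$\bigoplus_{\substack{\epsilon+i+l=k\\ \epsilon\in\{0,1\}}}\F_2\,\omega^\epsilon\otimes D^iV\otimes\B_l\;\xrightarrow{\ \cong\ }\;H^*(C_k(M)),$$
where the action on $\omega$ and on $\B_l$ is trivial.
\end{theorem}

\begin{proof}
Equivariance is clear. Give $M$ a cell structure with one vertex $x_0$, with edges closing up to simple closed curves $\gamma_1,\dots,\gamma_r$, and with one open $2$-cell $U$. The duals $a_j$ of the $\gamma_j$ form a basis of $V$. Stratify $C_k(M)$ by the numbers $(\epsilon,i_1,\dots,i_r,l)$ of points in the open cells. Such a stratum $S$ is homeomorphic to $\R^i\times C_l(U)$, with $i=\sum i_j$, and has dimension $d=i+2l$. The union $Y_d$ of the strata of dimension at most $d$ is closed, and $Y_d\setminus Y_{d-1}$ is the topological sum of the strata of dimension $d$.

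Use Poincar\'e duality to pass to Borel--Moore homology $\bar H_*$. There $\odot$ is given by taking the cross product, restricting to disjoint configurations, and pushing forward by the union map. For $\beta\in\B_l$, the class
$$\omega^\epsilon\odot a_1^{[i_1]}\odot\dots\odot a_r^{[i_r]}\odot\beta$$
is thus pushed forward from the open set of disjoint configurations in
$$\{x_0\}^\epsilon\times C_{i_1}(\gamma_1)\times\dots\times C_{i_r}(\gamma_r)\times C_l(M).$$
This set maps properly into $S\cup Y_{d-1}$, and the map is a homeomorphism over $S$. So our class comes from an element of $\bar H_*(Y_d)$ which restricts on $S$ to $[\R^i]$ times the dual of $\beta|_{C_l(U)}$, and to zero on the other strata of dimension $d$.

As $S$ varies and $\beta$ runs over a basis, these restrictions form a basis of $\bar H_*(Y_d\setminus Y_{d-1})$. Hence the long exact sequences of the pairs $(Y_d,Y_{d-1})$ break into short exact sequences. The theorem follows by induction on $d$.
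\end{proof}

From now on we regard $D^iV$ as a subspace of $H^i(C_i(M))$. Let $z\in\B_2$ be the class of the double cover $F_2(M)\to C_2(M)$.

\begin{corollary}\label{C:square}
The class $z^2+\omega\odot1_1$ lies in $D^2V$.
\end{corollary}

\begin{proof}
The diagonal class of $M\times M$ is $\omega\times1+1\times\omega+\Omega$ for some $\Omega\in D^2V$, and it vanishes on $F_2(M)$. By the Gysin sequence of the double cover, $\omega\odot1_1+\Omega$ lies in $z\cup H^1(C_2(M))$. It is non-zero by Theorem \ref{T:basis}. Now $H^1(C_2(M))$ is spanned by $z$ and by the transfers $V\odot1_1$, and $z$ annihilates transfers. Hence $\omega\odot1_1+\Omega=z^2$.
\end{proof}

\section{The mod-2 cohomology of $\Gamma^k(M)$}

\begin{theorem}\label{T:collapse}
Let $M$ be a closed connected surface and $k\geq1$. The mod-2 cohomology Serre spectral sequence of (\ref{E:fib}) collapses at $E_2$ if and only if $\chi(M)$ is odd, or $k$ is even and $M$ is $S^2$ or $\K$.
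\end{theorem}

In general the fundamental group of the base acts non-trivially on the cohomology of the fiber, so we need a Leray--Hirsch argument with local coefficients. Let $W$ be a finite dimensional $\F_2[\pi_0G]$-module. We say that a module map $W\to H^n(C_k(M))$ {\em extends} if, viewed as an element of $H^n(C_k(M);W^*)$, it is the restriction of a class in $H^n(X_k;W^*)$. A submodule, or an invariant class, extends if its inclusion does.

The property is preserved by sums, by precomposition with module maps, and by transfer products. Each $\B_l$ extends, because the covering $F_l(M)\to C_l(M)$ extends over $X_l$.

\begin{lemma}\label{L:LH}
If $H^n(C_k(M))$ extends for all $n$, then the spectral sequence of $X_k\to BG$ collapses at $E_2$.
\end{lemma}

\begin{proof}
Put $W=H^n(C_k(M))$. The identity of $W$ is a permanent cycle in the term $E_2^{0,n}$ with coefficients in $W^*$. Any $y\in H^s(BG;W)$ is a permanent cycle in the term $E_2^{s,0}$ with coefficients in $W$. Their product under $W\otimes W^*\to\F_2$ is $y$, viewed in the term $E_2^{s,n}$ with coefficients in $\F_2$.
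\end{proof}

\begin{lemma}\label{L:power}
If $V$ extends, then $D^iV$ extends for all $i$.
\end{lemma}

\begin{proof}
Let $G'$ be the kernel of the action on $V$, and let $X_1'=EG\times_{G'}M$. A class in $H^1(X_1;V^*)$ extending the identity is represented by a $G/G'$-equivariant cocycle $u$ on $X_1'$. By naturality $P_i(u)$ is equivariant too. Restrict it to the subspace
$$E\Sigma_i\times_{\Sigma_i}(EG\times_{G'}F_i(M))\subset E\Sigma_i\times_{\Sigma_i}(X_1')^i.$$
The finite group $G/G'$ acts freely on this subspace, with quotient homotopy equivalent to $X_i$. We obtain a class in $H^i(X_i;(D^iV)^*)$. Its restriction to the fiber is the class that defines $D^iV\to H^i(C_i(M))$.
\end{proof}

The next lemma provides the obstruction.

\begin{lemma}\label{L:obstruction}
Suppose that $\omega\odot1_{k-1}$ extends for the group $G$. Then $H^n(BG)\to H^n(EG\times_GM)$ is injective for $n=2$. If $k$ is odd, it is injective for all $n$.
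\end{lemma}

\begin{proof}
Let $E(k)$ be the spectral sequence of $X_k\to BG$, and let $\psi:E(1)\to E(k)$ be induced by $-\odot1_{k-1}$. By Theorem \ref{T:basis}, the module $H^1(C_k(M))$ is the direct sum of $V\odot1_{k-1}\cong V$ and the degree one part of $\B_k$. So $\psi$ is injective on $E_2^{*,1}$. Since $\psi(\omega)$ is a permanent cycle, $d_2\omega=0$.

For $v\in E_2^{s,1}(1)$ we have $v\omega=0$, hence $(d_2v)\omega=0$, and hence $d_2v=0$. So $d_2=0$ in $E(1)$, which proves the first claim.

It follows that $d_2$ vanishes on both summands of $E_2^{*,1}(k)$. Therefore $E_3^{*,0}(k)=H^*(BG)$, and on this row $\psi$ is multiplication by $k$. If $k$ is odd we conclude that $d_3\omega=0$, so $E(1)$ collapses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:collapse}]
{\em Odd Euler characteristic.} Take $G=\diff(M)$. The class $w_2$ of the vertical tangent bundle of $X_1$ restricts to $\chi(M)\omega=\omega$, so $\omega$ extends. Consider the spectral sequence of $X_1$ with coefficients in $V^*$. The identity ${\rm id}\in E_2^{0,1}$ satisfies ${\rm id}\cdot\omega=0$, so $d_2({\rm id})\cdot\omega=0$. Multiplication by $\omega$ is an isomorphism $E_2^{2,0}\to E_2^{2,2}$. Thus $d_2({\rm id})=0$, and $V$ extends. By Lemma \ref{L:power} every summand in Theorem \ref{T:basis} extends, and Lemma \ref{L:LH} applies.

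\medskip

{\em The sphere and the Klein bottle, $k$ even.} Write $\K$ as the quotient of $\R^2$ by $(x,y)\mapsto(x+\frac12,-y)$ and $(x,y)\mapsto(x,y+1)$. By \cite{EE}, \cite{Gr}, \cite{Ham} we may replace $\diff(\K)$ by the isometry group $G=O(2)\times\langle\iota\rangle$. Here $O(2)$ acts by $x\mapsto\pm x+s$ with $s\in\R/\Z$, and $\iota(x,y)=(x,y+\frac12)$ is a free involution.

The one-sided curves $y=0$ and $y=\frac12$ are preserved by $O(2)$ and exchanged by $\iota$. Their duals $a_1,a_2$ form a basis of $V$. The classes $a_1$, $a_2$ and $\omega=a_1^2$ extend for the subgroup $O(2)$, and therefore so does every class in $H^*(C_k(\K))$. By Shapiro's lemma, every submodule isomorphic to $\F_2[G/O(2)]$ then extends for $G$. This applies to $V$, so all the $D^iV$ extend. It also shows that $\omega\odot D^iV$ extends for $i$ odd, since $\iota$ freely permutes its basis $\omega\odot a_1^{[j]}\odot a_2^{[i-j]}$. For $S^2$ these last two conclusions are trivial, as $V=0$.

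On both surfaces, $z^2+\omega\odot 1_1$ is an invariant element of $D^2V$ by Corollary \ref{C:square}. It follows that $\omega\odot1_1$ extends. Now consider a summand $\omega^\epsilon\odot D^iV\odot\B_l$ of even weight $k$. It extends if $\epsilon=0$ or if $i$ is odd. In the remaining case $l$ is odd, and by (\ref{E:odd}) the summand equals $(\omega\odot1_1)\odot D^iV\odot\B_{l-1}$, which extends as well. Again Lemma \ref{L:LH} applies.

\medskip

{\em Necessity.} If the spectral sequence collapses, the invariant class $\omega\odot1_{k-1}$ extends for $\diff(M)$, and hence for every subgroup $G$. In each remaining case we find a subgroup contradicting Lemma \ref{L:obstruction}.

For $k$ odd and $M=S^2$, take $G=SO(3)$: the class $w_3$ vanishes on $EG\times_GM=BSO(2)$. For $k$ odd and $M=\K$, take $G=\langle\iota\rangle$: then $EG\times_GM$ has the homotopy type of a surface.

Let $M=N_{2h-2}$ with $h\geq3$, and let $a\in H^1(N_h)$ be the sum of the duals of the cores of two crosscaps. Then $a\neq0,w_1$ and $a^2=0$. The double cover defined by $a$ is connected and non-orientable, so it is $M$. For its deck group $G$, the generator of $H^2(BG)$ maps to $a^2=0$. The same argument works for $M=S_{2h-1}$, $h\geq1$, with any non-zero $a\in H^1(S_h)$.

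Finally let $M=S_{2+2r}$ with $r\geq0$. Consider the Fuchsian group
$$\Lambda=\langle e_1,e_2,e_3,f_1,\dots,f_r\mid e_s^4,\ f_s^2,\ e_1e_2e_3f_1\cdots f_r\rangle.$$
Map it onto the quaternion group $G$ of order $8$ by $e_1\mapsto{\bf i}$, $e_2\mapsto{\bf j}$, $e_3\mapsto(-1)^{r+1}{\bf k}$ and $f_s\mapsto-1$. The kernel is torsion free, and has genus $2+2r$ by the Riemann--Hurwitz formula. So $G$ acts on $M$, preserving the orientation, with $EG\times_GM\simeq B\Lambda$. The homomorphism $a:G\to\Z_2$ with $a({\bf i})=a({\bf j})=1$ does not lift to $\Z_4$, so $a^2\neq0$. Its pullback to $\Lambda$ does lift: send $e_1$ to $1$, $e_2$ to $-1$ and the other generators to $0$. Hence $a^2$ maps to zero in $H^2(B\Lambda)$.
\end{proof}

For $g\geq3$ we have $B\diff(N_g)\simeq B\Gamma(N_g)$, and we obtain:

\begin{corollary}\label{C:oddgenus}
For $g\geq3$ odd and all $k$ and $n$,
$$H^n(\Gamma^k(N_g);\F_2)\cong\bigoplus_{\substack{\epsilon+i+l=k\\\epsilon\in\{0,1\}}}\ \bigoplus_{s\geq 0}H^{n-2\epsilon-i-s}\big(\Gamma(N_g);D^iV\big)\otimes H^s(B_l;\F_2).$$
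\end{corollary}

\section{The integral cohomology of $\Gamma^k(\rp^2)$}

Now let $M=\rp^2$, and let $G$ be $SO(3)$ or its double cover $S^3$. For $k\geq2$ the space $X_k$ is a $K(\pi,1)$ \cite{W}, \cite{MX}. We treat the two cases together, with the following notation, where $c$ generates $H^4(BG;\Z)$.
$$\begin{array}{c|c|c|c|c|c}
G&\pi&c&\lambda&\nu=\lambda\binom k2&f(t)\\[2pt]\hline
SO(3)&\Gamma^k(\rp^2)&p_1&4&2k(k-1)&(1-t^2)(1-t^3)\\
S^3&B_k(\rp^2)&c_2&16&8k(k-1)&1-t^4
\end{array}$$
By Theorem \ref{T:collapse}, every mod-2 class on the fiber extends over $X_k$. By Theorem \ref{T:basis} and the Leray--Hirsch theorem, the mod-2 Poincar\'e series $h_k(t)$ of $X_k$ is then given by
$$\sum_kh_k(t)\,x^k=\frac{1+xt^2}{(1-xt)\,f(t)}\prod_{j\geq0}\frac1{1-x^{2^j}t^{2^j-1}},$$
in agreement with \cite{MX}.

\begin{theorem}\label{T:integral}
Let $k\geq2$, and let $\pi$ be $\Gamma^k(\rp^2)$ or $B_k(\rp^2)$. Define $A^n$ by (\ref{E:A}), with $\nu$ as in the table, and let $s_n$ be the number of non-zero cyclic summands displayed there. Then for all $n>0$
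$$H^n(\pi;\Z)\cong A^n\oplus(\Z_2)^{r_n-s_n},\qquad\text{where}\quad\sum_{n>0}r_nt^n=\frac{t\,(h_k(t)-1)}{1+t}.$$
Moreover $H^*(\pi;\Zh)\cong\Zh[c]/(k(k-1)c)$ as rings.
\end{theorem}

We will map a small complex to the integral cochains of $X_k$, and show that it accounts for all cyclic summands of order $2^r$ with $r\geq 2$. Its generators come from the next two lemmas. Represent $c$ by a cocycle on $BG$ vanishing on the base point, and use the same letter for its pullbacks. Let $a$ be the generator of $H^1(\rp^2;\F_2)$.

\begin{lemma}\label{L:tau}
There is an integral $3$-cochain $\tau$ on $X_2$ with $d\tau=\lambda c$. Its restriction to the fiber is a cocycle generating $H^3(C_2(\rp^2);\Z)\cong\Z$, and its mod-2 class there is $\omega\odot a$.
\end{lemma}

\begin{proof}
The space $C_2(\rp^2)$ deformation retracts equivariantly onto the orbit of a pair of perpendicular lines. This orbit is $SO(3)/D_8=S^3/Q_{16}$, where $D_8$ is dihedral of order $8$ and $Q_{16}$ is its preimage in $S^3$; see \cite{W}. So $X_2$ is $BD_8$ or $BQ_{16}$. We have $H^4(D_8;\Z)\cong\Z_4\oplus\Z_2^2$ \cite{Han} and $|Q_{16}|=16$. In both cases $\lambda c$ is therefore a coboundary $d\tau$. It vanishes on the fiber, so $\tau$ restricts to a cocycle there.

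The orbit map $S^3\to S^3/Q_{16}$ has degree $16$, and it induces a map from the fibration $S^3\to ES^3\to BS^3$ to $C_2(\rp^2)\to X_2\to BG$. Since $p_1$ pulls back to $\pm4c_2$, the class $\lambda c$ pulls back to $\pm16c_2$ in both cases. A generator of $H^3(S^3;\Z)$ transgresses to $c_2$. Hence $\tau$ pulls back to $\pm16$ times a generator on $S^3$, so it is a generator on $S^3/Q_{16}$. Its reduction is the only non-zero mod-2 class of degree $3$, which is $\omega\odot a$ by Theorem \ref{T:basis}.
\end{proof}

For $m\geq2$ it follows that
\begin{equation}\label{E:dtau}
d(\tau\odot1_{m-2})=\lambda\tbinom m2\,c\qquad\text{on }X_m.
\end{equation}

Let $W_m$ be the rank $m$ vector bundle over $X_m$ whose fiber is the external direct sum of the $m$ lines of a configuration. On $C_m(\rp^2)$ we have $w_m(W_m)=a^{[m]}$. Put $\xi=\det W_2$ and $\zeta=w_1(\xi)$. Over $C_2(\rp^2)$ the bundle $W_2$ embeds in the trivial bundle $\R^3$, with complement $\xi$. Therefore
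\begin{equation}\label{E:zeta}
\zeta^2=w_2(W_2)=a^{[2]}\qquad\text{on }C_2(\rp^2).
\end{equation}

\begin{lemma}\label{L:moore}
For each $j\geq1$ there are integral cochains $e_j$ and $y_j$ on $X_{4j}$, of degrees $4j-1$ and $4j$, with $de_j=4j\,y_j$. On the fiber their mod-2 classes are $\zeta\odot a^{[4j-2]}$ and $a^{[4j]}$.
\end{lemma}

\begin{proof}
Let $\widetilde X_{2n}\to X_{2n}$ be the covering whose points are configurations divided into $n$ unordered pairs. Its degree $1\cdot3\cdots(2n-1)$ is odd. Summing the line bundles $\xi$ of the $n$ pairs gives a rank $n$ bundle $\eta_n$ over $\widetilde X_{2n}$. Let $v_n$ be an integral cocycle on $X_{2n}$ representing the transfer of the Chern class $c_n(\eta_n\otimes\C)$.

Distinguishing one of the pairs defines an $n$-fold cover of $\widetilde X_{2n}$. On it, $c_n(\eta_n\otimes\C)$ becomes $c_1(\xi\otimes\C)\,c_{n-1}(\eta_{n-1}\otimes\C)$. Transferring this equality to $X_{2n}$ gives
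$$v_1\odot v_{n-1}=n\,v_n+du_n$$
for some cochain $u_n$. Since $c_1(\xi\otimes\C)$ is the integral Bockstein of $\zeta$, we may choose $v_1$ and an integral cochain $\tilde\zeta$ lifting $\zeta$ so that $d\tilde\zeta=2v_1$. Put
$$y_j=v_{2j},\qquad e_j=\tilde\zeta\odot v_{2j-1}-2u_{2j}.$$
Then $de_j=4j\,y_j$.

It remains to show that $v_n$ reduces to $a^{[2n]}$ on the fiber. The fiber of $\widetilde X_{2n}$ maps to $E\Sigma_n\times_{\Sigma_n}C_2(\rp^2)^n$. On it, $c_n(\eta_n\otimes\C)$ reduces to $w_{2n}(\eta_n\oplus\eta_n)$, which is the pullback of the $n$-th external power of $w_2(\xi\oplus\xi)=\zeta^2$. Likewise $w_{2n}(W_{2n})$ is the pullback of the $n$-th external power of $w_2(W_2)$. By (\ref{E:zeta}) these two classes are equal. As the covering has odd degree, their transfer is $w_{2n}(W_{2n})=a^{[2n]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:integral}]
{\em Away from $2$.} We will see in Theorem \ref{T:away} that $H^*(C_k(\rp^2);\Zh)$ is free on $1$ and $\tau\odot1_{k-2}$. Since $BG$ is simply connected and $H^*(BG;\Zh)=\Zh[c]$, the Serre spectral sequence has two rows. By (\ref{E:dtau}) its differential $d_4$ is multiplication by $\nu c$. This map is injective, and the ring isomorphism follows. In particular $H^n(\pi;\Z)$, which is finitely generated, is finite for $n>0$ and has the same odd part as $A^n$.

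\medskip

{\em A small complex.} Let $L_0=\Z$, in degree $0$. For $j\geq1$ let $L_j$ be the complex with basis $e_j,y_j$ and differential $de_j=4j\,y_j$. Let $T_m=\Z[c]$ for $m=0,1$. For $m\geq2$ let
$$T_m=\Z[c]\oplus\Z[c]\,\tau,\qquad d(c^i\tau)=\lambda\tbinom m2c^{i+1}.$$
Map $L_0$ to the cochains of $X_0$ by $1\mapsto1_0$, and $L_j$ to those of $X_{4j}$ by Lemma \ref{L:moore}. Map $T_m$ to the cochains of $X_m$ by $c^i\mapsto c^i\odot1_m$ and $c^i\tau\mapsto c^i\odot\tau\odot1_{m-2}$, where $c^i$ has weight $0$. By (\ref{E:dtau}) and the Leibniz rule, the transfer product gives a map of complexes $\Phi$ from
$$\mathcal K=\bigoplus_{0\leq j\leq k/4}T_{k-4j}\otimes L_j$$
to the integral cochains of $X_k$. The differential of $\mathcal K$ is divisible by $4$. So the second page of its mod-2 Bockstein spectral sequence is $\mathcal K/2=\F_2[c]\otimes J$, where $J$ is spanned by the basis elements not involving $c$.

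\medskip

{\em $\Phi$ induces an isomorphism of second pages.} The second page for $X_k$ is the $\Sq$-homology of $H^*(X_k;\F_2)$. Let $R=H^*(BG;\F_2)$ and consider the $R$-linear map of complexes induced by $\Phi$,
\begin{equation}\label{E:compare}
(R\otimes J,\ \Sq\otimes1)\longrightarrow(H^*(X_k;\F_2),\ \Sq).
\end{equation}
Filter each side by its multiples by the ideals $R^{\geq s}$. These filtrations are stable under the differentials and finite in each degree. By the Leray--Hirsch theorem, the associated graded map is the tensor product of $R$, with zero differential, and the restriction to the fiber
$$(J,0)\longrightarrow(H^*(C_k(\rp^2);\F_2),\ \Sq).$$
By Lemmas \ref{L:tau} and \ref{L:moore}, the basis of $J$ goes to the classes listed in Theorem \ref{T:Sq} below, which form a basis of the $\Sq$-homology. Hence (\ref{E:compare}) is an isomorphism in homology.

It remains to note that the $\Sq$-homology of $R$ is $\F_2[c]$. This is clear for $S^3$. For $SO(3)$ it holds because $R=\F_2[w_2,w_3]$, $\Sq w_2=w_3$ and $p_1\equiv w_2^2$.

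\medskip

{\em Conclusion.} It follows that $\Phi$ is an isomorphism on all later pages. So $H^n(\mathcal K)$ and $H^n(\pi;\Z)$ have the same number of cyclic summands of order $2^r$, for every $r\geq2$.

We compute $H^*(\mathcal K)$ localized at $2$. The term $j=0$ gives the $2$-part of $\Z_\nu$ in each degree $4i>0$. Let $j\geq1$ and $m=k-4j$. The summand $\Z\cdot1$ of $T_m$ contributes $\Z_{q_j}$ in degree $4j$. The rest of $T_m$ is a direct sum of pieces indexed by $i>j$. If $m\leq1$, the piece is $\Z c^{i-j}$. If $m\geq2$, it is the complex $\Z c^{i-j-1}\tau\to\Z c^{i-j}$ with differential $\lambda\binom m2$. After tensoring with $L_j$, each piece contributes a cyclic group of order $\gcd(q_j,\lambda\binom m2)$ in degree $4i$, and, if $m\geq2$, a second one in degree $4i-1$. Since $\lambda$ is even and $m\equiv k\pmod{4j}$, we have $\lambda\binom m2\equiv\nu\pmod{4j}$. So this order is $\bar q_j$.

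Thus $H^n(\mathcal K)$ and $A^n$ have the same $2$-part for $n>0$, and every summand of $A^n$ has order divisible by $4$. Therefore $H^n(\pi;\Z)$ is the sum of $A^n$ and copies of $\Z_2$. To count these, let $r_n$ denote the dimension of $H^n(\pi;\Z)\otimes\F_2$. Then $r_1=0$, and $\dim H^n(\pi;\F_2)=r_n+r_{n+1}$ for $n>0$ by universal coefficients. This gives the stated series.
\end{proof}

\section{Cohomology of configuration spaces of $\rp^2$}

We now prove the two results on the fiber which were used above. Neither proof depends on Theorem \ref{T:integral}.

\begin{theorem}\label{T:Sq}
The $\Sq$-homology of $H^*(C_k(\rp^2);\F_2)$ has a basis consisting of the classes $\sigma\odot\sigma'\odot1_m$ of weight $k$, where
$$\sigma\in\{1_0,\ \omega\odot a\},\qquad\sigma'\in\{1_0\}\cup\{a^{[4j]},\ \zeta\odot a^{[4j-2]}\;:\;j\geq1\},\qquad m\geq0.$$
\end{theorem}

\begin{proof}
Let $\mathcal A=\bigoplus_kH^*(C_k(\rp^2);\F_2)$, with the transfer product. Since $\omega\odot\omega=0$, the classes $a^{[n]}$ and $\omega\odot a^{[n]}$ form a basis of a subalgebra $\mathcal S$.

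The class $a^{[n]}$ is dual to $C_n(\gamma)$, where $\gamma=\rp^1$. So $\Sq a^{[n]}$ is the push-forward of $w_1$ of the normal bundle of $C_n(\gamma)$. For $n\geq 1$ the space $C_n(\gamma)$ is a homotopy circle, generated by the loop that moves each point to the next. This loop permutes the normal lines cyclically with one change of sign, so the monodromy has determinant $(-1)^n$. The loop crosses once the hypersurface of configurations containing a given point of $\gamma$. This hypersurface is dual in $C_n(\rp^2)$ to $\omega\odot a^{[n-1]}$. Hence
$$\Sq a^{[n]}=n\;\omega\odot a^{[n-1]},\qquad\Sq\omega=0.$$
So $\mathcal S$ is a subcomplex, and its homology has the basis $\sigma\odot a^{[2n]}$, with $n\geq 0$ and $\sigma\in\{1_0,\omega\odot a\}$. Here we used $a\odot a^{[2n]}=a^{[2n+1]}$.

Let $I^s\subset\mathcal A$ be the ideal generated by the elements of $\mathcal S$ of weight at least $s$. These ideals form a filtration by subcomplexes, finite in each weight. By Theorem \ref{T:basis}, $\mathcal A$ is a free $\mathcal S$-module, and $I^1$ is the kernel of the restriction to configurations in the disc $\rp^2\setminus\gamma$. Since $\Sq$ is a derivation, we get an isomorphism of complexes
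$${\rm gr}\,\mathcal A\cong\mathcal S\otimes\bigoplus_lH^*(B_l;\F_2).$$
By (B3), the $\Sq$-homology of $H^*(B_l;\F_2)$ has a basis consisting of $1_l$ and, for $l\geq2$, the non-zero class of degree one. The latter is the restriction of $\zeta\odot1_{l-2}$. Indeed, $\zeta$ restricts to $z$ on the disc, and $z\odot1_{l-2}$ takes the value $1$ on an elementary half twist.

By the K\"unneth formula, the leading terms of the classes
$$\sigma\odot a^{[2n]}\odot1_m\qquad\text{and}\qquad\sigma\odot a^{[2n]}\odot\zeta\odot1_m$$
form a basis of the homology of ${\rm gr}\,\mathcal A$. These classes span a subcomplex $\mathcal D\subset\mathcal A$. Those of the first kind are cycles, and by (\ref{E:zeta})
$$\Sq(\sigma\odot a^{[2n]}\odot\zeta\odot1_m)=(n+1)\;\sigma\odot a^{[2n+2]}\odot1_m,$$
because $\binom{2n+2}2\equiv n+1\pmod 2$. The inclusion $\mathcal D\subset\mathcal A$ is a homology isomorphism on the associated graded complexes, and hence a homology isomorphism. By the last formula, the homology of $\mathcal D$ has a basis consisting of the classes of the first kind with $n$ even and those of the second kind with $n$ odd. This is the stated list.
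\end{proof}

With rational coefficients, the groups in the next theorem were found by Vassiliev \cite{Vas}. The proof uses Arnold's filtration of the discriminant \cite{Ar}.

\begin{theorem}\label{T:away}
For $k\geq2$, $H^*(C_k(\rp^2);\Zh)$ is the free $\Zh$-module on $1$ and the degree three class $\tau\odot1_{k-2}$.
\end{theorem}

\begin{proof}
We work over $\Zh$. The symmetric product $SP^k=(\rp^2)^k/\Sigma_k$ is homeomorphic to $\rp^{2k}$, see \cite{Ar2}; in particular it is acyclic. Let $\mathcal O$ be the rank one local system on $SP^k$ whose stalk at $x_1+\dots+x_k$ is the tensor product of the orientation modules at the $x_i$. It restricts to the orientation system of $C_k(\rp^2)$. For $k\geq1$ it is non-trivial, so it is the orientation system of $\rp^{2k}$. Thus for all $k\geq0$ the module $H_*(SP^k;\mathcal O)$ is free on one class $[SP^k]$, of degree $2k$.

Let $Z_{k,j}\subset SP^k$ be the closed set of sums $D+2D'$ with $D'\in SP^j$. The complement of $Z_{k,1}$ is $C_k(\rp^2)$. More generally,
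$$Z_{k,j}\setminus Z_{k,j+1}\cong C_{k-2j}(\rp^2)\times SP^j,$$
and on this stratum $\mathcal O$ is pulled back from the first factor.

Fix $x_0\in\rp^2$ and consider the map $\phi:SP^{k-2}\to Z_{k,1}$ given by $\phi(D)=D+2x_0$. It pulls $\mathcal O$ back to $\mathcal O$, and $\phi^{-1}(Z_{k,j+1})=Z_{k-2,j}$. On each stratum it is the product of an identity map with $SP^j\to SP^{j+1}$, a map between compact acyclic spaces. So it induces isomorphisms on the Borel--Moore homology of the strata. By the five lemma, $\phi$ is an isomorphism on $H_*(-;\mathcal O)$. Hence $H_*(Z_{k,1};\mathcal O)$ is free on $\phi_*[SP^{k-2}]$.

By duality, $H^n(C_k(\rp^2))\cong H_{2k-n}(SP^k,Z_{k,1};\mathcal O)$. The exact sequence of the pair shows that this module is free of rank one for $n=0,3$, and zero otherwise. For $n=3$ the boundary map $\partial$ takes it isomorphically onto $H_{2k-4}(Z_{k,1};\mathcal O)$.

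Under duality the transfer product is induced, up to sign, by the addition $SP^2\times SP^{k-2}\to SP^k$, and $1_{k-2}$ comes from the absolute class $[SP^{k-2}]$. By Lemma \ref{L:tau}, $\partial\tau$ is a unit times the class of the point $2x_0$. So $\partial(\tau\odot1_{k-2})$ is a unit times $\phi_*[SP^{k-2}]$, as required.
\end{proof}

\section{Explicit calculations}

\noindent{\bf Example: the projective plane.} For every $k\geq2$, Theorem \ref{T:integral} gives $H^1(\Gamma^k(\rp^2);\Z)=0$ and $H^2(\Gamma^k(\rp^2);\Z)\cong\Z_2^2$. The next groups are as follows.
{\small
$$\begin{array}{c|cccccc}
k&H^3&H^4&H^5&H^6&H^7&H^8\\\hline
2&\Z_2&\Z_4\oplus\Z_2^2&\Z_2^2&\Z_2^4&\Z_2^3&\Z_4\oplus\Z_2^4\\
3&\Z_2^2&\Z_{12}\oplus\Z_2^3&\Z_2^3&\Z_2^6&\Z_2^5&\Z_{12}\oplus\Z_2^6\\
4&\Z_2^3&\Z_{24}\oplus\Z_4\oplus\Z_2^3&\Z_2^5&\Z_2^8&\Z_2^8&\Z_{24}\oplus\Z_4\oplus\Z_2^8\\
5&\Z_2^3&\Z_{40}\oplus\Z_4\oplus\Z_2^4&\Z_2^7&\Z_2^{10}&\Z_2^{11}&\Z_{40}\oplus\Z_4\oplus\Z_2^{12}\\
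6&\Z_2^3&\Z_{60}\oplus\Z_4\oplus\Z_2^5&\Z_2^8&\Z_2^{13}&\Z_4\oplus\Z_2^{13}&\Z_{60}\oplus\Z_4\oplus\Z_2^{16}
\end{array}$$}
The first row agrees with the cohomology of $D_8$ in \cite{Han}.

\bigskip

\noindent{\bf Example: the Klein bottle.} The proof of Theorem \ref{T:collapse} also determines the differentials for odd $k$. Let $G=O(2)\times\langle\iota\rangle$. The involution $\iota$ permutes the basis $\omega^\epsilon\odot a_1^{[i]}\odot a_2^{[j]}\odot\beta$. Each free orbit spans a submodule which extends, and it contributes a shifted copy of $H^*(BO(2);\F_2)$.

By (\ref{E:odd}), the fixed basis elements come in families
$$y,\qquad1_1\odot y,\qquad\omega\odot y,\qquad\omega\odot1_1\odot y,$$
where $y=a_1^{[i]}\odot a_2^{[i]}\odot\beta$ and $\beta$ has even weight. All but the third extend. We have $d_2\omega=0$, because $\omega$ extends for $O(2)$ and $H^2(BG;V)\to H^2(BO(2);V)$ is injective by Shapiro's lemma. Since there is no collapse for $k=1$, the class $\theta=d_3\omega$ is non-zero in the polynomial ring $H^*(BG;\F_2)$.

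Applying $-\odot y$ gives $d_2(\omega\odot y)=0$ and $d_3(\omega\odot y)=\theta\cdot(1_1\odot y)$. Multiplication by $\theta$ is injective, so $E_4=E_\infty$. For $k\geq1$ the mod-2 Poincar\'e series of $\Gamma^k(\K)$ is therefore the coefficient of $x^k$ in
$$\frac{b(x,t)}{(1-t)(1-t^2)(1-x^2t^2)}\left(\frac{xt(1+xt^2)}{1-xt}+\frac{1+x(1-t^3)+x^2t^2}{(1+x)(1-t)}\right).$$
For $k=1$ this is $(1+t)/(1-t)^2$, as it must be for $\Gamma^1(\K)\cong(\Z_2*\Z_2)\times\Z_2$.

\bigskip

\noindent{\bf Example: genus three.} The action on $H^1(N_3;\Z)$ identifies $\Gamma(N_3)$ with $GL(2,\Z)$ \cite{BC}. Thus $V=\F_2w_1\oplus V_0$, where $V_0$ is the standard module of $GL(2,\F_2)\cong\Sigma_3$. The indecomposable $\F_2\Sigma_3$-modules are $\F_2$, $\F_2[\Sigma_3/\Z_3]$ and $V_0$; the last two are free over a subgroup of order $2$.

A transposition permutes the monomial basis of $D^iV_0$, with one fixed element if $i$ is even and none otherwise. By Molien's formula, the $\Z_3$-invariants of the $D^iV_0$ have generating function $(1+s^3)/((1-s^2)(1-s^3))$. So the multiplicities of the three modules in $D^iV_0$ are the coefficients of $s^i$ in
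$$\frac1{1-s^2},\qquad\frac{s^3}{(1-s^2)(1-s^3)},\qquad\frac{s+s^2}{(1-s^2)(1-s^3)}.$$

Now use the Mayer--Vietoris sequence of $GL(2,\Z)=D_8*_{D_4}D_{12}$, where $D_n$ is dihedral of order $n$. For the first two modules the restriction from $D_{12}$ to $D_4$ is an isomorphism. Their cohomology is therefore the mod-2 cohomology of $D_8$ and of its diagonal subgroup $\Z_2^2$, respectively, with series $1/(1-t)^2$ in both cases. For $V_0$, the cohomology of $D_{12}$ vanishes. The map from $D_8$ to $D_4$ becomes the surjection $H^*(\Z_2^2;\F_2)\to H^*(\{\pm I\};\F_2)$, so the series is $t/(1-t)^2$.

Putting $s=xt$ and applying Corollary \ref{C:oddgenus}, we obtain
$$\sum_{k,n}\dim H^n(\Gamma^k(N_3);\F_2)\,x^kt^n=\frac{(1+xt^2)(1+xt^2+x^2t^3)\;b(x,t)}{(1-t)^2(1-xt)(1-x^2t^2)(1-x^3t^3)}.$$

\begin{thebibliography}{99}

\bibitem{An} S.~Anderson, \emph{Stability patterns for spherical and projective braid groups}, arXiv:2609.05367 (2026).

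\bibitem{Ar} V.I.~Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. \textbf{21} (1970), 30--52.

\bibitem{Ar2} V.I.~Arnold, \emph{Topological content of the Maxwell theorem on multipole representation of spherical functions}, Topol. Methods Nonlinear Anal. \textbf{7} (1996), 205--217.

\bibitem{Bi} A.~Bianchi, \emph{Splitting of the homology of the punctured mapping class group}, J. Topol. \textbf{13} (2020); arXiv:1903.06065.

\bibitem{BC} J.S.~Birman and D.R.J.~Chillingworth, \emph{On the homeotopy group of a non-orientable surface}, Proc. Cambridge Philos. Soc. \textbf{71} (1972), 437--448.

\bibitem{BCP} C.F.~B\"odigheimer, F.R.~Cohen and M.D.~Peim, \emph{Mapping class groups and function spaces}, Contemp. Math. \textbf{271} (2001), 17--39.

\bibitem{BCT} C.F.~B\"odigheimer, F.R.~Cohen and L.~Taylor, \emph{On the homology of configuration spaces}, Topology \textbf{28} (1989), 111--123.

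\bibitem{Co} F.R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces}, in The homology of iterated loop spaces, Lecture Notes in Math., vol.~533, Springer, 1976.

\bibitem{EE} C.J.~Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geometry \textbf{3} (1969), 19--43.

\bibitem{Fu} D.B.~Fuks, \emph{Cohomology of the braid group mod 2}, Funct. Anal. Appl. \textbf{4} (1970), 143--151.

\bibitem{GSS} C.~Giusti, P.~Salvatore and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric groups}, J. Topol. \textbf{5} (2012), 169--198.

\bibitem{Gr} A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 53--66.

\bibitem{Ham} M.E.~Hamstrom, \emph{Homotopy properties of the space of homeomorphisms on $P^2$ and the Klein bottle}, Trans. Amer. Math. Soc. \textbf{120} (1965), 37--45.

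\bibitem{Han} D.~Handel, \emph{On products in the cohomology of the dihedral groups}, Tohoku Math. J. \textbf{45} (1993), 13--42.

\bibitem{HX} C.E.~Hidber and M.A.~Xicot\'encatl, \emph{The $\F_2$-cohomology of the mapping class group of the Klein bottle with marked points}, J. Pure Appl. Algebra \textbf{222} (2018).

\bibitem{MX} M.A.~Maldonado and M.A.~Xicot\'encatl, \emph{On the cohomology of the mapping class group of the punctured projective plane}, arXiv:1705.07937 (2017).

\bibitem{Na} F.~Napolitano, \emph{On the cohomology of configuration spaces on surfaces}, J. London Math. Soc. \textbf{68} (2003), 477--492.

\bibitem{SE} N.E.~Steenrod and D.B.A.~Epstein, \emph{Cohomology operations}, Annals of Mathematics Studies, vol.~50, Princeton University Press, 1962.

\bibitem{ST} N.P.~Strickland and P.R.~Turner, \emph{Rational Morava $E$-theory and $DS^0$}, Topology \textbf{36} (1997), 137--151.

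\bibitem{Vai} F.V.~Vainshtein, \emph{Cohomologies of braid groups}, Funct. Anal. Appl. \textbf{12} (1978), 135--137.

\bibitem{Vas} V.A.~Vassiliev, \emph{Rational homology of configuration spaces of the Moebius strip and projective plane}, arXiv:1703.04356 (2017).

\bibitem{W} J.H.~Wang, \emph{On the braid groups for $\rp^2$}, J. Pure Appl. Algebra \textbf{166} (2002), 203--227.

\end{thebibliography}

\end{document}
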